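\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\mathbb{U}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Burgers equation with localized Poisson forcing]{A short proof of Bakhtin's theorem on the Burgers equation with Poisson forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inviscid Burgers equation on the line, driven by Poisson points whose spatial intensity has a finite first moment. Bakhtin proved that it has a piecewise linear global solution with velocities $\pm q$ at $\pm\infty$, and that this solution attracts every initial condition whose inflow from infinity is slower than $q$. We give a short proof of his theorem. It rests on the observation that a positive fraction of the forcing points can be joined cheaply to all the others, so that action minimizers cannot bypass them. The only results used without proof are the ergodic theorems of Birkhoff and Kingman.
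\end{abstract}

\maketitle

\section{Introduction}

The inviscid Burgers equation
\[
\partial_t u(t,x)+u(t,x)\,\partial_x u(t,x)=f(t,x),\qquad t,x\in\R,
\]
governs the velocity of a medium whose particles are accelerated by a force $f$ and stick together on collision. For a potential force, its entropy solutions are given by the Lax--Oleinik principle: $u(t,x)$ is the terminal velocity of a path of least action arriving at $x$ at time $t$; see \cite{BK}. If the force is random, the long time behavior of solutions is thus decided by long optimal paths in a random environment.

This approach led to the one force---one solution principle on the circle \cite{EKMS} and on the torus \cite{IK}. Spatially localized forcing in a noncompact domain was studied in \cite{HK}. In \cite{B}, Bakhtin introduced forcing by Poisson points concentrated near the time axis. He constructed a global solution, found its behavior at infinity, and described its basin of attraction. Homogeneous Poisson forcing on the line was treated afterwards by Bakhtin, Cator and Khanin \cite{BCK}, and Poisson forcing on the circle was studied further by Dunlap \cite{D}.

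The aim of this paper is a simpler proof of the main theorem of \cite{B}. The original proof, the only one we know of, first confines long minimizers to random neighborhoods of the origin. It then makes them coalesce by a resampling argument, which has to preserve the confinement. The velocity at infinity is obtained by excluding several families of paths with large deviation estimates, and the basin of attraction requires one more localization.

We use none of these steps. Instead, we single out the forcing points that are joined to every other forcing point by a path of action less than $-1/2$, and call them \emph{gates}. A one-line comparison shows that a minimizer which visits forcing points before and after a gate goes through the gate, wherever in space those points may be. Gates have positive density because they are produced by three independent events. The global solution is then a lower envelope of parabolas, from which its velocity at infinity can be read off. For attraction, it is enough to check that a minimizer visits one forcing point early enough.

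Several ingredients come from earlier work. On the circle, a forcing point that is isolated in time is visited by all long minimizers. This was observed in \cite[Section~8]{B} and developed in \cite{D}, and gates are a substitute for such points on the line. Their definition and construction are modeled on the skeleton points of random directed graphs \cite{FK,DFK} and, most closely, on the renewal points of Foss, Martin and Schmidt \cite{FMS}. We build the solution from a Busemann function, as is done in \cite{BCK} following Newman \cite{N}. The following are taken from \cite{B}: the definition of $q$ by subadditivity, the use of the first moment to clear cones of forcing points, and the balances of action behind Sections~\ref{sec:infinity} and~\ref{sec:attractor}. We prove everything that we need from these sources.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:geometry} introduces gates. The theorem is stated in Section~\ref{sec:main}. The global solution is constructed in Section~\ref{sec:construction}, its limits at infinity are computed in Section~\ref{sec:infinity}, and attraction and uniqueness are proved in Section~\ref{sec:attractor}.

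\section{Forcing by Poisson points}\label{sec:model}

Let $m$ be a nonzero Borel measure on $\R$ such that
\begin{equation}\label{eq:moment}
\int_\R(1+|x|)\,m(dx)<\infty,
\end{equation}
and put $M=m(\R)$. Let $(\Omega,\Fc,\Pp)$ be the complete probability space of a Poisson configuration $\omega\subset\R\times\R$ with intensity $dt\times m(dx)$. The elements of $\omega$ are called \emph{forcing points}, and $N(s,t)$ is the number of those with time in $[s,t)$. After discarding a null set, all $N(s,t)$ are finite and no two forcing points have the same time. The shift $\theta^t$ moves each forcing point $(s,y)$ to $(s-t,y)$. It preserves $\Pp$, and $\theta^1$ is ergodic since the configurations in the strips $[n,n+1)\times\R$ are i.i.d. We write $\Fc_{(-\infty,0]}$ for the sigma-algebra generated by the points with nonpositive times, $B_L=[-L,L]$, and $\mathbf 0=(0,0)$.

An absolutely continuous path $\gamma\colon[s,t]\to\R$ \emph{visits} a forcing point $(r,y)$ if $s\le r<t$ and $\gamma(r)=y$. Its action is
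\[
\Ac(\gamma)=\frac12\int_s^t\dot\gamma^2(r)\,dr-\#\{\text{forcing points visited by }\gamma\}.
\]
The half-open interval, also used in \cite{BCK}, makes action additive under concatenation.

For space--time points $z,z'$ with different times, $A(z,z')=A(z',z)$ denotes the least action of a path from the earlier point to the later one. Straightening a path between the points it visits lowers its action. Hence the minimum is attained, and minimizers are broken lines with vertices at forcing points. If $z,z',z''$ are in chronological order, then
\begin{equation}\label{eq:triangle}
A(z,z'')\le A(z,z')+A(z',z''),
\end{equation}
with equality if and only if some minimizer from $z$ to $z''$ passes through $z'$. If $p=(s,y)$ is a forcing point and $t>s$, the straight segment gives
\begin{equation}\label{eq:segment}
A(p,(t,x))\le\frac{(x-y)^2}{2(t-s)}-1.
\end{equation}

The phase space $\Ub$ consists of bounded functions on $\R$ that have one-sided limits everywhere and jump only downward. Functions that agree at their continuity points are identified. The metric on $\Ub$ is
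\[
d(v_1,v_2)=\exp\bigl(-\sup\{L\ge0: v_1=v_2\text{ on }(-L,L)\}\bigr).
\]
Measurability in $\Ub$ refers to the maps $v\mapsto v(x+)$. The function $d$ is jointly measurable, since agreement can be tested at rational points.

The potential of $v\in\Ub$ is $V(x)=\int_0^xv(y)\,dy$. For $s<t$, set
\begin{equation}\label{eq:cauchy}
V^{s,t}(x)=\min_{y\in\R}\bigl\{V(y)+A((s,y),(t,x))\bigr\},
\qquad \Phi^{s,t}_\omega v=(V^{s,t})'.
\end{equation}
Sorting paths by the last forcing point they visit, we see that $V^{s,t}$ is the minimum of the Lipschitz function $\min_y\{V(y)+(x-y)^2/(2(t-s))\}$ and finitely many convex parabolas. It is therefore Lipschitz and semiconcave, so $\Phi^{s,t}_\omega v\in\Ub$. Varying the last segment of a minimizer shows that, wherever the derivative exists, it is the terminal velocity of that minimizer. Thus $\Phi$ is the solution map of \cite{B}. We write $\Phi^t_\omega=\Phi^{0,t}_\omega$, with $\Phi^0_\omega$ the identity, and note that $\Phi^t_{\theta^{-t}\omega}=\Phi^{-t,0}_\omega$.

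\section{Geometry of minimizers}\label{sec:geometry}

A forcing point $g$ is called a \emph{gate} if
\[
A(g,p)<-\tfrac12\qquad\text{for every forcing point }p\ne g.
\]
For a gate $g=(r,y)$ and any point $z=(t,x)$, we write $g\prec z$ if $t-r>(x-y)^2$. In this case $z$ is later than $g$, and $A(g,z)<-1/2$ by \eqref{eq:segment}.

\begin{lemma}\label{lem:pass}
Let $g$ be a gate with $g\prec z$. If a minimizer ending at $z$ visits a forcing point earlier than $g$, then it passes through $g$.
\end{lemma}

\begin{proof}
Suppose that it misses $g$. Let $p$ be the last forcing point it visits before the time of $g$. Let $p'$ be the first one it visits after that time, or $p'=z$ if there is none. The piece from $p$ to $p'$ is a minimizer that visits only $p$, so its action is at least $-1$. This gives the contradiction
\[
-1\le A(p,p')\le A(p,g)+A(g,p')<-1.\qedhere
\]
\end{proof}

\section{Main result}\label{sec:main}

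By a global solution we mean a measurable map $\omega\mapsto\tilde u_\omega\in\Ub$ such that $\Phi^t_\omega\tilde u_\omega=\tilde u_{\theta^t\omega}$ almost surely for each $t\ge0$. The following is Theorem~4.1 of \cite{B}.

\begin{theorem}[Bakhtin]\label{th:main}
Assume \eqref{eq:moment}. There are a nonrandom $q>0$, a shift-invariant set $\Omega'$ with $\Pp(\Omega')=1$, and a map $u\colon\Omega'\to\Ub$ with the following properties on $\Omega'$.
\begin{enumerate}
\item The map $u$ is $\Fc_{(-\infty,0]}$-measurable.
\item $\Phi^t_\omega u_\omega=u_{\theta^t\omega}$ for all $t\ge0$.
\item The function $u_\omega$ is piecewise linear.
\item $\lim_{x\to\pm\infty}u_\omega(x)=\pm q$.
\item For every $v\in\Ub$ whose potential satisfies
\begin{equation}\label{eq:basin}
\liminf_{|x|\to\infty}\frac{V(x)}{|x|}>-q,
\end{equation}
both forward and pullback attraction hold:
\[
d(\Phi^t_\omega v,u_{\theta^t\omega})\to0,\qquad
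d(\Phi^t_{\theta^{-t}\omega}v,u_\omega)\to0,\qquad t\to\infty.
\]
\end{enumerate}
Up to modification on a null set, $u$ is the only global solution whose potential satisfies \eqref{eq:basin} with positive probability.
\end{theorem}

\begin{remark}
In \cite{B}, condition \eqref{eq:basin} is printed as $\liminf_{x\to\infty}V(x)/x>-q$, but the proof given there uses it at both ends of the line, as we do. Remark~\ref{rem:twosided} shows that a condition at $+\infty$ alone would not suffice.
\end{remark}

\begin{remark}
A remark in \cite{B} mentions a variant of the theorem, with a weaker part~(4), for measures that are only assumed finite. We do not treat that variant: our construction of gates uses \eqref{eq:moment}.
\end{remark}

\section{Construction of the global solution}\label{sec:construction}

We begin with three laws of large numbers. Kingman's theorem \cite{K} is used in the following form. If $\theta$ is an ergodic measure-preserving map and $f_n$ are integrable random variables with $f_{n+k}\le f_n+f_k\circ\theta^n$, then $f_n/n\to\inf_k\E f_k/k$ almost surely.

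\begin{lemma}\label{lem:lln}
There is a nonrandom $q>0$ such that, with probability $1$:
\begin{enumerate}
\item[(a)] $N(0,T)/T\to M$ and $N(-T,0)/T\to M$ as $T\to\infty$;
\item[(b)] $y/s\to0$ as $|s|\to\infty$ along the forcing points $(s,y)$;
\item[(c)] for every fixed point $z_0$, if $|s|\to\infty$ and $y/s\to0$, then
\[
A(z_0,(s,y))=-\tfrac12q^2|s|+o(|s|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the law of large numbers for the Poisson process. For each $\eps>0$, the expected number of forcing points with $|y|>\eps|s|$ is $2\eps^{-1}\int|y|\,m(dy)<\infty$. This gives (b).

For (c), put $a(s,t)=A((s,0),(t,0))$ for $s<t$. This function is subadditive by \eqref{eq:triangle}, and $-N(s,t)\le a(s,t)\le0$. By Kingman's theorem for $\theta^1$ and $\theta^{-1}$, both $a(0,n)/n$ and $a(-n,0)/n$ converge almost surely to
\[
\inf_k\E a(0,k)/k\in[-M,0].
\]
Choose $R$ with $m(B_R)>0$ and an integer $k>3R^2$. With positive probability there is a forcing point in $[k/3,2k/3]\times B_R$, and then $a(0,k)\le3R^2/k-1<0$. So the limit is negative, and we denote it by $-q^2/2$.

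By stationarity, the fixed endpoint $0$ may be replaced by any integer. Since $a(s,t)$ does not increase when $[s,t]$ is enlarged, the same limit holds with real endpoints, one fixed and the other tending to infinity. Finally, travel at unit speed between position $y$ and the time axis costs at most $|y|/2$. Hence, with $h=|x|+|y|<t-s$,
\[
a(s-|y|,t+|x|)-\frac h2\le A((s,y),(t,x))\le a(s+|y|,t-|x|)+\frac h2,
\]
and (c) follows.
\end{proof}

\begin{lemma}\label{lem:gates}
There is a nonrandom $K>0$ such that, with probability $1$, for all real $b_1<b_2$ the rectangle $[b_1T,b_2T]\times B_K$ contains a gate for all sufficiently large $T$.
\end{lemma}

\begin{proof}
Let $E^\pm$ be the event that every forcing point $p=(s,y)$ with $\pm s>0$ satisfies
\[
|y|\le K\qquad\text{or}\qquad A(\mathbf 0,p)\le-1.
\]
By Lemma~\ref{lem:lln}(b),(c), the second inequality almost surely fails for only finitely many forcing points. We can therefore fix $K$ so large that $\Pp(E^-)$, $\Pp(E^+)$ and $m(B_K)$ are positive. Take $\ell>4K^2+1$, and let $G$ be the event that
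\begin{enumerate}
\item[(i)] $\theta^{-\ell}\omega\in E^-$;
\item[(ii)] the strip $[-\ell,\ell]\times\R$ contains exactly one forcing point $g$, and this point lies in $[0,1]\times B_K$;
\item[(iii)] $\theta^{\ell}\omega\in E^+$.
\end{enumerate}
Each condition has positive probability. Up to null sets they depend on disjoint time intervals, so $\Pp(G)>0$.

We claim that on $G$ the point $g$ is a gate. A segment joining $g$ to a point $(s,y)$ with $|s|\ge\ell$ and $|y|\le K$ has kinetic action at most $2K^2/(\ell-1)<1/2$. Let $p=(s,y)$ be another forcing point, so that $\pm s>\ell$ for one choice of sign. If $|y|\le K$, then $A(g,p)<1/2-1$ by \eqref{eq:segment}. Otherwise (i) or (iii) gives
\[
A(g,p)\le A(g,(\pm\ell,0))+A((\pm\ell,0),p)<\tfrac12-1.
\]
This proves the claim.

By Birkhoff's theorem, the integers $n$ with $\theta^n\omega\in G$ almost surely have density $\Pp(G)>0$ on each half-line. Each of them supplies a gate in $[n,n+1]\times B_K$, and the lemma follows.
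\end{proof}

Let $\Omega'$ be the set on which the conclusions of Lemmas~\ref{lem:lln} and~\ref{lem:gates} hold. These conclusions are unaffected by a time shift, so $\Omega'$ is invariant under every $\theta^t$. From now on we fix $\omega\in\Omega'$. There are arbitrarily early gates in $\R\times B_K$. Consequently, for any bounded set of points $z$, there is a single gate $g$ with $g\prec z$ for all of them.

\begin{lemma}\label{lem:busemann}
For every point $z$, the limit
\begin{equation}\label{eq:W}
W(z)=\lim_p\,\bigl[A(p,z)-A(p,\mathbf 0)\bigr]
\end{equation}
exists as $p$ runs through the forcing points with time tending to $-\infty$. If $z$ is earlier than $z'$, then
\begin{equation}\label{eq:dom}
W(z')\le W(z)+A(z,z').
\end{equation}
Equality holds if $z$ lies on a minimizer from a gate $g\prec z'$ to $z'$, and in particular if $z=g$.
\end{lemma}

\begin{proof}
Take a gate $g$ with $g\prec z$ and $g\prec\mathbf 0$. For any forcing point $p$ earlier than $g$, the minimizers from $p$ to $z$ and to $\mathbf 0$ pass through $g$ by Lemma~\ref{lem:pass}. So the bracket in \eqref{eq:W} equals $A(g,z)-A(g,\mathbf 0)$ for all such $p$, and the limit exists.

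Inequality \eqref{eq:dom} is the limit of $A(p,z')\le A(p,z)+A(z,z')$. Suppose that $z$ lies on a minimizer from a gate $g\prec z'$ to $z'$. By Lemma~\ref{lem:pass}, this minimizer extends backward to a minimizer from any forcing point $p$ earlier than $g$. Thus $A(p,z')=A(p,z)+A(z,z')$ for all such $p$.
\end{proof}

We define
\[
U_\omega(x)=W(0,x),\qquad u_\omega=U_\omega'.
\]

\begin{proof}[Proof of parts \textup{(1)--(3)} of Theorem~\ref{th:main}]
For $z=(0,x)$, the limit \eqref{eq:W} is a limit of measurable functions of the configuration at negative times. This is part (1).

Next, we claim that
\begin{equation}\label{eq:envelope}
U_\omega(x)=\min_{p=(-\tau,y)\in\omega,\ \tau>0}\Bigl\{W(p)-1+\frac{(x-y)^2}{2\tau}\Bigr\}.
\end{equation}
Every term is at least $U_\omega(x)$ by \eqref{eq:dom} and \eqref{eq:segment}. Both inequalities become equalities if $p$ is the last forcing point visited by a minimizer from a gate $g\prec(0,x)$ to $(0,x)$. This proves \eqref{eq:envelope}.

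One gate serves all $x\in B_L$, and only finitely many forcing points have times between that gate and $0$. So on $B_L$ the function $U_\omega$ is the minimum of finitely many parabolas. Hence $u_\omega$ is piecewise linear with downward jumps, which is part (3). At each continuity point $x$,
\begin{equation}\label{eq:slope}
u_\omega(x)=\frac{x-y}{\tau}\qquad\text{for any $(-\tau,y)$ attaining the minimum in \eqref{eq:envelope}.}
\end{equation}
Boundedness, and hence $u_\omega\in\Ub$, will follow from part (4), whose proof does not use part (2).

Finally, for $t>0$,
\[
W(t,x)=\min_y\bigl\{U_\omega(y)+A((0,y),(t,x))\bigr\}.
\]
Indeed, every term is at least $W(t,x)$ by \eqref{eq:dom}. Equality holds if $y$ is the position at time $0$ of a minimizer to $(t,x)$ from a gate $g\prec(t,x)$ with negative time. By \eqref{eq:W} we also have
\begin{equation}\label{eq:shift}
U_{\theta^t\omega}(x)=W(t,x)-W(t,0).
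\end{equation}
Differentiating these two identities in $x$ gives part (2).
\end{proof}

\section{The global solution as $x\to\pm\infty$}\label{sec:infinity}

In this section we prove part (4). All asymptotic notation refers to $|x|\to\infty$.

By Lemma~\ref{lem:gates}, we can choose a gate $g=(-\tau_g,y_g)$ with $|y_g|\le K$ and $\tau_g\sim|x|/q$. For large $|x|$ we have $g\prec\mathbf 0$. Since $W(\mathbf 0)=0$, Lemmas~\ref{lem:busemann} and~\ref{lem:lln}(c) give
\[
W(g)=-A(g,\mathbf 0)=\tfrac12q^2\tau_g+o(\tau_g).
\]
Taking $p=g$ in \eqref{eq:envelope}, we obtain
\begin{equation}\label{eq:upper}
U_\omega(x)\le(q+o(1))|x|.
\end{equation}

Now let $p=(-\tau,y)$ attain the minimum in \eqref{eq:envelope}, and put $w=(x-y)/\tau$. Each single parabola eventually exceeds the bound \eqref{eq:upper}, so $\tau\to\infty$. By Lemma~\ref{lem:lln}(b), $y=o(\tau)$, that is,
\begin{equation}\label{eq:xw}
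x=(w+o(1))\tau.
\end{equation}
By \eqref{eq:dom} and Lemma~\ref{lem:lln}(c), $W(p)\ge-A(p,\mathbf 0)=\tfrac12q^2\tau+o(\tau)$. Together with \eqref{eq:upper} and \eqref{eq:xw}, this yields
\[
\frac{q^2+w^2}{2}+o(1)\le\frac{U_\omega(x)}{\tau}\le(q+o(1))(|w|+o(1)).
\]
Therefore $(|w|-q)^2\le o(1)(1+|w|)$, which forces $|w|\to q$. By \eqref{eq:xw}, $w$ eventually has the sign of $x$. In view of \eqref{eq:slope}, part (4) is proved.

\section{Attraction and uniqueness}\label{sec:attractor}

\begin{proof}[Proof of part \textup{(5)} of Theorem~\ref{th:main}]
We treat the two kinds of attraction together. Let $[s,t]$ stand for either $[0,T]$ or $[-T,0]$, and fix $L>0$. We must show that $\Phi^{s,t}_\omega v=u_{\theta^t\omega}$ on $(-L,L)$ for all large $T$.

By \eqref{eq:basin}, there are $\alpha\in(0,q)$ and $C$ such that $V(y)\ge-C-\alpha|y|$ for all $y$. Choose $\eps\in(0,1/2)$ with
\begin{equation}\label{eq:eps}
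\tfrac12\alpha^2+2\eps M<\tfrac12q^2.
\end{equation}
For large $T$, Lemma~\ref{lem:gates} provides a gate $g=(r,y_g)$ in $[t-2\eps T,t-\eps T]\times B_K$, and $g\prec(t,x)$ for all $x\in B_L$.

Let $x\in B_L$, and let $\gamma$ be a path realizing $V^{s,t}(x)$ in \eqref{eq:cauchy}. The error terms below are uniform in $x$ and $\gamma$. Comparison with paths from $(s,0)$ through $(t-1,0)$, and Lemma~\ref{lem:lln}(c), give
\[
V^{s,t}(x)\le A((s,0),(t-1,0))+\tfrac12L^2=-\tfrac12q^2T+o(T).
\]
Suppose that $\gamma$ visits no forcing point earlier than $g$, and put $\xi=|x-\gamma(s)|$. Then, by Lemma~\ref{lem:lln}(a),
\begin{align*}
V^{s,t}(x)&\ge-C-\alpha(L+\xi)+\frac{\xi^2}{2T}-N(t-2\eps T,t)\\
&\ge-\bigl(\tfrac12\alpha^2+2\eps M\bigr)T+o(T).
\end{align*}
For large $T$ these two bounds contradict \eqref{eq:eps}. So $\gamma$ visits a forcing point earlier than $g$, and by Lemma~\ref{lem:pass} it passes through $g$. Hence, for all $x\in B_L$,
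\[
V^{s,t}(x)=V^{s,r}(y_g)+A(g,(t,x)).
\]
Lemma~\ref{lem:busemann} gives $W(t,x)=W(g)+A(g,(t,x))$ for the same $x$. Thus $V^{s,t}-W(t,\cdot)$ is constant on $B_L$, and \eqref{eq:shift} completes the proof.
\end{proof}

\begin{proof}[Proof of uniqueness]
By part (4), the potential of $u_\omega$ satisfies \eqref{eq:basin}. Let $\tilde u$ be a global solution whose potential satisfies \eqref{eq:basin} on an event $H$ with $\Pp(H)>0$, and put $\rho(\omega)=d(\tilde u_\omega,u_\omega)\in[0,1]$. Part (5) holds on $\Omega'$ for all admissible $v$ at once, so it applies to $v=\tilde u_\omega$. Therefore, almost surely on $H$,
\[
\rho(\theta^n\omega)=d(\Phi^n_\omega\tilde u_\omega,u_{\theta^n\omega})\to0.
\]
By Birkhoff's theorem, the Ces\`aro averages of this sequence converge almost surely to $\E\rho$. Hence $\E\rho=0$, and $\tilde u=u$ almost surely. This finishes the proof of Theorem~\ref{th:main}.
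\end{proof}

\begin{remark}\label{rem:twosided}
To see that \eqref{eq:basin} is needed at both ends, take $v\equiv c>\sqrt{2M}$, so that $V(x)/x=c>-q$. For a path $\gamma$ on $[-T,0]$ ending at $x$, the sum $V(\gamma(-T))+\Ac(\gamma)$ equals $cx-c^2T/2$ plus
\[
\frac12\int_{-T}^0(\dot\gamma-c)^2\,dr-\#\{\text{forcing points visited by }\gamma\}.
\]
This expression is nonpositive for the line of slope $c$. If the first forcing point visited by $\gamma$ is $(-\tau,y)$, it is at least
\[
\frac{(c\tau+y-x)^2}{2\tau}-N(-\tau,0).
\]
By Lemma~\ref{lem:lln}(a),(b), for all but finitely many forcing points this bound is positive for every $x\le0$. For the remaining ones it is positive once $x<-X$, where $X=X(\omega)$ does not depend on $T$. So $\Phi^{-T,0}_\omega v=c$ on $(-\infty,-X)$ for every $T$. Since $u_\omega(x)\to-q$ as $x\to-\infty$, pullback attraction fails.
\end{remark}

\end{document}
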